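\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\diag}{\operatorname{diag}}

\title{A loop group description of the vector constrained KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{tabular}{lcl}
2020 MSC &:& 22E67, 37K10, 47A15, 58B05\\
Keywords &:& Constrained KP, Grassmann manifold, Loop group
\end{tabular}

\begin{abstract}
We show that the Segal--Wilson planes solving the $m$-vector $k$-constrained KP hierarchy are exactly those obtained by a linear reduction from loops in $U(k+m)$. Smooth planes come from smooth loops, and for minimal $m$ they are classified by double cosets in the loop group. As an application we prove that the rational cohomology of the space of constrained planes is a Hankel determinantal ring.
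\end{abstract}

\section{Introduction}

The $m$-vector $k$-constrained KP hierarchy includes the AKNS, Yajima--Oikawa and vector nonlinear Schr\"odinger hierarchies. It consists of the Lax equations $\partial_iL=[(L^i)_+,L]$ for $L=\partial+\sum_{j<0}\ell_j\partial^j$, together with
\begin{gather}
(L^k)_-=\sum_{j=1}^m q_j\partial^{-1}r_j,\label{c1}\\
\partial_iq_j=(L^i)_+(q_j),\qquad \partial_ir_j=-(L^i)^*_+(r_j),\qquad i\ge1.\label{c2}
\end{gather}
Let $L_W$ be the KP solution attached to a plane $W$ of the Segal--Wilson Grassmannian $Gr(H)$ \cite{SW}. Call $\dim\,(W+z^kW)/W$ the {\it defect} of $W$. Helminck and van de Leur proved that $L_W$ satisfies (\ref{c1}) and (\ref{c2}) for some $q_j,r_j$ if and only if the defect of $W$ is at most $m$ \cite[Theorem 4.1]{HL}.

For $m=0$, the Gelfand--Dickey case, one has much more than this criterion. The planes of defect zero are parametrized by loops in $U(k)$, and the topology of the space they form is known \cite{PS,B}. In this paper we obtain the corresponding results for all $k$ and $m$.
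\begin{enumerate}
\item A plane $W\in Gr(H)$ solves the hierarchy if and only if it is the reduction (\ref{rho}) of $\gamma H_+^{(k+m)}$ for a measurable loop $\gamma$ in $U(k+m)$.
\item If $W$ is smooth, then $\gamma$ can be taken smooth, and we determine its ambiguity. Every plane becomes smooth after an arbitrarily small rescaling of the times.
\item Each component of the space of planes of defect at most $m$ has rational cohomology $\QQ[p_1,p_2,\dots]$ modulo the $(m+1)$-minors of the Hankel matrix $(p_{k+i+j})_{i,j\ge0}$. We also find the weak homotopy type of the space of planes of defect exactly $m$.
\end{enumerate}

The closest earlier work is the following. Van de Leur \cite{L} found the criterion, and described the solutions, for polynomial tau-functions. The geometry of \cite{HL} was carried further in \cite{HL2}, and multipliers of finite defect are studied in \cite{CHIY}. Willox and Loris \cite{WL} and Zhang \cite{Z} derived the constrained hierarchy from the $(m+1)$-component KP hierarchy. Carpentier, De Sole, Kac, Valeri and van de Leur \cite{CDKVL} showed, as part of a general theorem, that tau-functions of its $(k,1,\dots,1)$-reduction give constrained solutions; see also \cite{KL}, and \cite{FCW} for the matrix case. So the passage from $GL_{k+m}$ to the constrained hierarchy is not new. What we add, and have not found in the literature, is the converse for all Segal--Wilson planes, the classification, and the topology.

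In operator theory, subspaces of finite defect are called almost invariant. Chalendar, Gallardo-Guti\'errez and Partington \cite{CGP} describe them for the unilateral shift. For the bilateral shift they treat defect one with a bounded defect vector, and ask for a general characterization. Proposition \ref{P3} gives one, for any finite defect and multiplicity and with no boundedness assumption.

\section{The Segal--Wilson Grassmannian revisited}

We collect some material from \cite[Chapters 7 and 8]{PS}. Let $H^{(d)}=L^2(S^1,\CC^d)$, with variable $\lambda$. The subspaces $H^{(d)}_+$ and $H^{(d)}_-$ are spanned by the non-negative and the negative powers of $\lambda$. We write $P_X$ for the orthogonal projection onto $X$, and $P_\pm$ for those onto $H_\pm^{(d)}$. A closed subspace $W$ lies in $Gr(H^{(d)})$ if $P_W-P_+$ is Hilbert--Schmidt. The index of $P_+:W\to H^{(d)}_+$ is its {\it virtual dimension}.

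Fix $k\ge1$ and $m\ge0$, and put $n=k+m$. We identify the space $H$ of scalar functions of $z$ with $H^{(k)}$ by $z^{kj+i-1}\leftrightarrow\lambda^j\epsilon_i$, where $\epsilon_i$ is the standard basis. Then $\lambda=z^k$ and $H^{(n)}=H\oplus H^{(m)}$. The defect of a closed subspace $W\subset H$ is the rank of
\[
\eta_W=(1-P_W)\lambda P_W .
\]
Let $X_{k,m}\subset Gr(H)$ be the set of planes of defect at most $m$, and $X^\circ_{k,m}$ the set of those of defect exactly $m$. A $k\times m$ matrix function $e$ with columns in $H$ is also regarded as an operator $\CC^m\to H$. Its operator adjoint is $e^*:H\to\CC^m$, and its pointwise adjoint is $e^\dagger$.

Let $\cS$ be the Fr\'echet algebra of operators with $C^\infty$ kernel. It is stable under multiplication by $P_\pm$ and by smooth matrix functions $\gamma$, and it contains $[P_+,\gamma]$. An injective element of $1+\cS$ has an inverse in $1+\cS$, and inversion is continuous. A plane is {\it smooth} if $P_W-P_+\in\cS$. Sets of smooth planes carry the topology of $\cS$.

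\begin{lemma}\label{L21}
{\rm (a)} Suppose that $P_X\in P_0+\cS$, where $P_0$ is $P_+$ or $P_{H_+\oplus0}$, and that $G\in1+\cS$ is injective on $X$. Then $GX$ is closed and $P_{GX}\in P_0+\cS$.

{\rm (b)} If $V$ is a smooth plane and $\gamma$ is a smooth invertible loop, then $\gamma V$ is smooth.

\noindent In both cases the new projection depends continuously on the data.
\end{lemma}

\begin{pf}
In (a), $G$ is bounded below on $X$. With $P=P_X$, the operator
\begin{equation}\label{left}
G'=P(PG^*GP+1-P)^{-1}PG^*
\end{equation}
inverts $G:X\to GX$, and $P_{GX}=GG'$. In (b), the idempotent $\Pi=\gamma P_V\gamma^{-1}$ lies in $P_++\cS$, and $P_{\gamma V}=\Pi(\Pi+\Pi^*-1)^{-1}$.
\end{pf}

Let $\cL$ be the space of smooth planes $V\subset H^{(n)}$ with $\lambda V\subset V$. The map $\gamma\mapsto\gamma H^{(n)}_+$ is a homeomorphism from the space $\Omega U(n)$ of smooth based loops onto $\cL$ \cite[\S8.3]{PS}. The virtual dimension is minus the winding number of $\det\gamma$. We write $L^+GL_d$ and $L^-GL_d$ for the groups of smooth loops that extend holomorphically and invertibly to $|\lambda|\le1$ and to $1\le|\lambda|\le\infty$, respectively.

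The substitution $z\mapsto z/s$, $0<s\le1$, induces a map $R_s$ of $Gr(H)$ to itself \cite[\S7.6]{PS}. On KP solutions it is the scaling symmetry $t_i\mapsto s^it_i$.

\begin{lemma}\label{L22}
The map $R_s$ preserves the defect, and $R_sW$ is smooth for $s<1$. The inclusions of the smooth planes in $X_{k,m}$ and in $X^\circ_{k,m}$ are homotopy equivalences.
\end{lemma}

\begin{pf}
In a standard chart, $W$ is the graph of a Hilbert--Schmidt operator $K:H_S\to H_S^\perp$. Here $H_S$ is spanned by the $z^j$ with $j\in S$, and $S$ differs from $\mathbb N$ by a finite set. The map $R_s$ multiplies $K_{ij}$ by $s^{j-i}$, and $j-i\ge|i|+|j|-\mbox{const}$. In block form, the defect is the rank of $\lambda_{21}+\lambda_{22}K-K\lambda_{11}-K\lambda_{12}K$. The $(i,j)$ entry of this matrix is multiplied by $s^{k+j-i}$, so the rank is unchanged. The formula for $R_s$ shows that $R_{1/2}$ maps $Gr(H)$ continuously to the smooth planes, and that the $R_s$ with $\frac12\le s\le1$ form a homotopy in both topologies.
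\end{pf}

\section{Constrained planes as reductions of invariant planes}

For a subspace $V$ of $H^{(n)}=H\oplus H^{(m)}$ we define its {\bf reduction}
\begin{equation}\label{rho}
\rho(V)=\{w\in H\mid (w,y)\in V\mbox{ for some }y\in H_-^{(m)}\}.
\end{equation}
Suppose that $\lambda V\subset V$. The vectors $w$ for which $y$ can be chosen in $\lambda^{-1}H^{(m)}_-$ form a subspace of codimension at most $m$ in $\rho(V)$, and $\lambda$ maps it into $\rho(V)$. So $\rho(V)$ has defect at most $m$.

For the converse we use two classical theorems.
\begin{itemize}
\item If $U$ and $U_0$ are unitary and $U-U_0$ has finite rank, then $U_0^{-N}U^N$ converges strongly, as $N\to\infty$, on the absolutely continuous subspace of $U$ \cite{BK}.
\item An integrable Hermitian matrix function that is $\ge1$ on $S^1$ can be written as $g^\dagger g$, where $g$ is in the Hardy class $H^2$ of the disc $1<|\lambda|\le\infty$ and $g^{-1}$ is bounded and holomorphic there \cite{WM}.
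\end{itemize}

\begin{proposition}\label{P3}
A closed subspace $W\subset H$ has defect at most $m$ if and only if $W=\rho(V)$ for a closed subspace $V\subset H^{(n)}$ with $\lambda V\subset V$. If $W\in Gr(H)$, one can take $V=\gamma H_+^{(n)}$ with $\gamma:S^1\to U(n)$ measurable.
\end{proposition}

\begin{pf}
It remains to construct $V$. We may assume that the defect is exactly $m$, since extra summands $H_+^{(1)}$ do not change the reduction. Let the columns of $e$ be an orthonormal basis of the range of $\eta_W$. On $W$ put $T=P_W\lambda$ and $b=e^*\lambda$. Then $\lambda w=Tw+e\,bw$ and $\|w\|^2=\|Tw\|^2+|bw|^2$. Iterating, as in \cite[\S4]{CGP}, we get
\[
\lambda^{-N}T^Nw=w-eJ_Nw,\qquad J_Nw=\sum_{j=0}^{N-1}\lambda^{-j-1}\,bT^jw,
\]
and $J_Nw$ converges to some $Jw\in H_-^{(m)}$. As $e$ may be unbounded, this gives convergence of $eJ_Nw$ to $eJw$ only in $L^1$.

To improve on this, let $\Sigma$ be the unitary operator on $H^{(n)}$ that exchanges $(ec,0)$ and $(0,c)$ for all $c\in\CC^m$ and fixes the orthocomplement of these vectors. Then $U=\Sigma\lambda$ is a finite rank perturbation of $\lambda$, and
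\begin{equation}\label{U}
U(w,h)=(Tw,\,bw+\lambda h)\qquad\mbox{for }w\in W,\ h\in H^{(m)}_+ .
\end{equation}
The operator $U$ is a unilateral shift on $0\oplus H_+^{(m)}$, and $U^{-1}$ is one on $0\oplus H_-^{(m)}$. Hence the singular subspace of $U$ lies in $H\oplus0$. If both $(x,0)$ and $U(x,0)$ lie in $H\oplus0$, then $U(x,0)=(\lambda x,0)$. So $U=\lambda$ on its singular subspace, which must therefore be zero.

It follows that $\lambda^{-N}U^N(w,h)=(w-eJ_Nw,\,J_Nw+h)$ converges in norm. Thus $eJw\in H$, and
\[
\Omega(w,h)=(w-eJw,\ Jw+h)
\]
is an isometry on $W\oplus H_+^{(m)}$ with $\Omega U=\lambda\Omega$. Its range is closed and $\lambda$-invariant.

Now factor $1+e^\dagger e=g^\dagger g$ as above. The functions $g^{-1}$ and $eg^{-1}$ are bounded. Let $V$ be the inverse image of the range of $\Omega$ under the bounded multiplication operator $(x,y)\mapsto(x-eg^{-1}y,\,g^{-1}y)$. It is closed and $\lambda$-invariant. Since $|gy|^2=|y|^2+|ey|^2$ pointwise and $eJw\in H$, we have
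\[
V=\{(w+eh,\ g(Jw+h))\mid w\in W,\ h\in\mathcal D\},\qquad \mathcal D=\{h\in H^{(m)}_+\mid eh\in H\}.
\]
The function $gJw$ is square integrable and is a product of $H^2$ functions of the outer disc, one of which vanishes at $\infty$. So it lies in $H_-^{(m)}$. Conversely, if $g(Jw+h)\in H^{(m)}_-$, then multiplication by $g^{-1}$ gives $h=0$. Hence $\rho(V)=W$.

Finally let $W\in Gr(H)$. Then $T$ is Fredholm of index $-k$, because $P_W-P_+$ is compact. On $V\cong W\oplus\mathcal D$ the injective operator $\lambda$ has the triangular form (\ref{U}), and $\mathcal D=\CC^m\oplus\lambda\mathcal D$. Therefore $\dim V/\lambda V=n$. Let the columns of $\gamma$ be an orthonormal basis of $V\ominus\lambda V$. Their multiples by all powers of $\lambda$ are orthonormal, so $\gamma$ is unitary almost everywhere. From $\gamma H_+^{(n)}\subset V$ and $\gamma H_-^{(n)}\perp V$ we get $V=\gamma H_+^{(n)}$.
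\end{pf}

\section{The main theorem}

We now show that the reduction of smooth planes can be inverted explicitly and continuously, also where the defect jumps. For $j=0,1$ let $\cA_j$ be the set of $V\in\cL$ with
\begin{equation}\label{adm}
V\cap(0\oplus\lambda^jH_-^{(m)})=0,\qquad V^\perp\cap(0\oplus\lambda^{-j}H_+^{(m)})=0 .
\end{equation}
These conditions say that certain compressions of $1-P_V$ and $P_V$ are injective. The compressions lie in $1+\cS$, so they are then invertible, and $\cA_1\subset\cA_0$ are open in $\cL$. The second condition is equivalent to the surjectivity of the projection of $V$ onto $0\oplus\lambda^{-j}H_+^{(m)}$. A smooth loop $\gamma$ in $GL_n$ is {\it admissible} if $\gamma H_+^{(n)}\in\cA_0$.

Let $Y_m$ be the space of triples $(W,e,f)$, where $W\subset H$ is a smooth plane and $e,f$ are smooth $k\times m$ matrix functions such that
\[
e\,\CC^m\subset W^\perp,\qquad f\,\CC^m\subset W,\qquad \eta_W=ef^* .
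\]
The group $L^-GL_m$ acts on $\cA_0$ and $\cA_1$ through $\diag(1,g)$. Let $G_-$ be its subgroup defined by $g(\infty)=1$.

First we attach a triple to each $V\in\cA_0$. Let $\pi$ be the projection onto $H_+^{(m)}$ and put $V_1=V\cap\ker\pi$. Then
\[
P_{V_1}=P_V-P_V\pi^*(\pi P_V\pi^*)^{-1}\pi P_V\ \in\ P_{H_+\oplus0}+\cS .
\]
By (\ref{adm}), $V_1$ is the graph of a map $J:W\to H_-^{(m)}$, where $W=\rho(V)$. Apply Lemma \ref{L21}(a) and (\ref{left}) to $X=V_1$ and $G=1-P_{0\oplus H^{(m)}}P_{V_1}$. This shows that $W$ is smooth and $JP_W\in\cS$. Define $f$, with columns in $W$, by letting $f^*w$ be the coefficient of $\lambda^{-1}$ in $Jw$.

For $c\in\CC^m$, the space $V$ contains exactly one vector
\[
(ec,\Psi c)\quad\mbox{with}\quad ec\in W^\perp,\quad \Psi c\in c+H_-^{(m)}.
\]
It is obtained from the smooth vector $(x,y)=P_V\pi^*(\pi P_V\pi^*)^{-1}c$ by subtracting $(P_Wx,JP_Wx)$. So $W$, $e$, $f$ and $\Psi$ are smooth and depend continuously on $V$. The vector $\lambda(w,Jw)-(e,\Psi)f^*w$ lies in $V_1$. Hence, with $T=P_W\lambda$ on $W$,
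\begin{equation}\label{rec}
\lambda w=Tw+ef^*w,\qquad \lambda Jw=JTw+\Psi f^*w .
\end{equation}
In particular $(W,e,f)\in Y_m$. We record two facts.
\begin{enumerate}
\item[(F1)] $V\in\cA_1$ if and only if $e$ and $f$ are injective, that is, if and only if $W$ has defect exactly $m$. Indeed, the first condition in (\ref{adm}) for $j=1$ says that $w+ec=0$ forces $w=0$ and $c=0$. The second says that $f^*$ is onto.
\item[(F2)] The operator $P_+:V_1\oplus(V\ominus V_1)\to H_+\oplus H_+^{(m)}$ is block triangular. Its diagonal blocks are $P_+:W\to H_+$ and an isomorphism. In particular $V$ and $W$ have the same virtual dimension.
\end{enumerate}

Conversely, start from any $(W,e,f)\in Y_m$. Define $C:H\to H^{(m)}_-$ and a smooth $m\times m$ matrix function $\Phi$ by
\[
Cx=P_-(\lambda^{-1}f^\dagger x)=\sum_{j\ge0}\lambda^{-j-1}f^*(\lambda^jx),\qquad \Phi=1+P_-(\lambda^{-1}f^\dagger e).
\]
The holomorphic extension of $\Phi$ to $|\zeta|>1$ is $\Phi(\zeta)=1+f^*(\zeta-\lambda)^{-1}e$. The construction depends on the following lemma, in which $e$ and $f$ need not be injective.

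\begin{lemma}\label{L41}
The loop $\Phi$ belongs to $G_-$.
\end{lemma}

\begin{pf}
Suppose that $\Phi(\zeta_0)c=0$ with $|\zeta_0|\ge1$. For $\zeta=\sigma\zeta_0$, $\sigma>1$, put $x_\sigma=(\zeta-\lambda)^{-1}ec$ and $y_\sigma=(1-P_W)x_\sigma$. Let $T'$ be the compression of $\lambda$ to $W^\perp$. Projecting $(\zeta-\lambda)x_\sigma=ec$ onto $W^\perp$ gives
\[
(\zeta-T')y_\sigma=ec+ef^*x_\sigma=e\,\Phi(\zeta)c .
\]
The right-hand side is $O(\sigma-1)$, since $\Phi$ is smooth up to the circle. As $\|T'\|\le1$, the $y_\sigma$ stay bounded when $\sigma\downarrow1$. A weak limit point $y$ satisfies $T'y=\zeta_0y$. Then $\|T'y\|\ge\|\lambda y\|$, so $\lambda y=T'y=\zeta_0y$, and hence $y=0$. Thus $y_\sigma\to0$ weakly.

Now $\operatorname{Re}\,\zeta(\zeta-\lambda)^{-1}\ge\frac12$ for $|\lambda|=1$, and $ec\in W^\perp$. Therefore
\[
\tfrac12\|ec\|^2\le\operatorname{Re}\,\zeta\langle x_\sigma,ec\rangle=\operatorname{Re}\,\zeta\langle y_\sigma,ec\rangle\longrightarrow0 .
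\]
So $ec=0$, and then $c=\Phi(\zeta_0)c=0$.
\end{pf}

We define the {\it standard lift} of the triple by
\begin{equation}\label{lift}
V(W,e,f)=\{(w+eh,\ Cw+\Phi h)\mid w\in W,\ h\in H_+^{(m)}\}.
\end{equation}

\begin{proposition}\label{P4}
The map $(g,(W,e,f))\mapsto\diag(1,g)V(W,e,f)$ is a homeomorphism $G_-\times Y_m\to\cA_0$, and the reduction of the image is $W$. It is equivariant for $a\in U(m)$, acting by $(g,W,e,f)\mapsto(aga^{-1},W,ea^{-1},fa^{-1})$ and by $\diag(1,a)$.
\end{proposition}

\begin{pf}
Write $V'=V(W,e,f)$. It is the image of $W\oplus H_+^{(m)}$ under the operator
\[
\begin{pmatrix}1&e\\0&\Phi\end{pmatrix}+\begin{pmatrix}0&0\\CP_W&0\end{pmatrix}.
\]
By Lemma \ref{L41} the first term is an invertible smooth loop, and the second lies in $\cS$. Applying $\pi$ to the vector in (\ref{lift}) gives $P_+\Phi h$, and $P_+\Phi$ is invertible on $H_+^{(m)}$, with inverse $P_+\Phi^{-1}$. So the operator is injective on $W\oplus H_+^{(m)}$. By Lemma \ref{L21}, $V'$ is smooth and depends continuously on the triple.

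The identity $\lambda Cx=C\lambda x+f^*x$ gives
\begin{equation}\label{recC}
\lambda Cw=CTw+\Phi f^*w\qquad(w\in W),
\end{equation}
so $\lambda V'\subset V'$. Moreover $\pi$ maps $V'$ onto $H_+^{(m)}$, and its kernel is the graph of $C|_W$. Hence $V'\in\cA_0$. The data attached to $\diag(1,g)V'$ are the triple $(W,e,f)$ and $\Psi=g\Phi$. So the map is continuous and injective.

Now let $V\in\cA_0$ be arbitrary, with data $W,e,f,J,\Psi$, and put $g=\Psi\Phi^{-1}$. This function is smooth, holomorphic in the outer disc, equal to $1$ at $\infty$, and continuous in $V$. It remains to show that $g\in G_-$ and $V=\diag(1,g)V'$.

By (\ref{rec}) and (\ref{recC}), the map $E=J-gC:W\to H_-^{(m)}$ satisfies $\lambda E=ET$. Thus $\lambda^jEw\in H_-^{(m)}$ for all $j\ge0$, which forces $E=0$. It follows that $\diag(1,g)V'\subset V$. Write $V=\gamma H_+^{(n)}$ and $V'=\gamma'H_+^{(n)}$ with $\gamma,\gamma'\in\Omega U(n)$. Then $\theta=\gamma^{-1}\diag(1,g)\gamma'$ is holomorphic in the unit disc. By (F2), $\det\gamma/\det\gamma'$ has winding number zero, so it equals $\exp(a_++a_-)$ with smooth $a_\pm\in H^{(1)}_\pm$. Hence
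\[
\exp(-a_-)\det g=\exp(a_+)\det\theta .
\]
By Liouville's theorem both sides equal $1$. So $g\in G_-$ and $\theta\in L^+GL_n$, as required.
\end{pf}

\begin{theorem}\label{T4}
Let $W\in Gr(H)$, $k\ge1$ and $m\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are functions $q_j,r_j$, $1\le j\le m$, with which $L_W$ satisfies (\ref{c1}) and (\ref{c2}).
\item[(b)] $W=\rho(\gamma H_+^{(k+m)})$ for a measurable loop $\gamma$ in $U(k+m)$.
\item[(c)] For one, and then for every, $s\in(0,1)$ there is an admissible smooth loop $\gamma$ with $R_sW=\rho(\gamma H_+^{(k+m)})$.
\end{enumerate}
If $W$ is smooth, one may also take $s=1$ in (c). Moreover, $\gamma\mapsto\rho(\gamma H_+^{(k+m)})$ induces a bijection from
\[
L^-GL_m\,\big\backslash\,\{\gamma\in LGL_{k+m}\mid\gamma H_+^{(k+m)}\in\cA_1\}\,\big/\,L^+GL_{k+m}
\]
onto the set of smooth planes of defect exactly $m$.
\end{theorem}

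\begin{pf}
By \cite[Theorem 4.1]{HL}, (a) says that $W$ has defect at most $m$. This is equivalent to (b) by Proposition \ref{P3}. If $W$ is smooth, then $\eta_W\in\cS$, so $W$ has defect at most $m$ exactly when it belongs to a triple in $Y_m$. Proposition \ref{P4} now gives the case $s=1$, and Lemma \ref{L22} gives (c).

If the defect is $m$, the factorization $\eta_W=ef^*$ is unique up to $(e,f^*)\mapsto(ea^{-1},af^*)$ with $a\in GL_m$. This is the effect of $\diag(1,a)$ on the triple of $V$. The last claim thus follows from Proposition \ref{P4} and (F1).
\end{pf}

The whole solution can be read off from $V=\gamma H_+^{(n)}\in\cA_0$, by the method of \cite[\S3]{HL}. Let $V$ have virtual dimension $-\ell$, and put $\xi=z^\ell\exp\sum t_iz^i$. Whenever $W=\rho(V)$ is complementary to $\xi H_-$, the space $V$ is complementary to $\xi H_-\oplus H_-^{(m)}$. So it contains unique vectors
\begin{align*}
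v_0&=\big(\xi(1+O(z^{-1})),\ \textstyle\sum_jq_j\epsilon_j\lambda^{-1}+O(\lambda^{-2})\big),\\
v_j&=\big(\xi(r_jz^{-1}+O(z^{-2})),\ \epsilon_j+O(\lambda^{-1})\big),\qquad1\le j\le m,
\end{align*}
which define $q_j$ and $r_j$. They are given by the Birkhoff factorization of $\diag(\xi^{-1},1)\gamma$, and the first component of $v_0$ is the wavefunction of $W$. Complementarity yields
\[
\partial_iv_0=(L_W^i)_+v_0,\quad\partial v_j=r_jv_0,\quad\lambda v_0=(L_W^k)_+v_0+\sum_jq_jv_j,\quad\partial_iv_j=D_{ij}v_0,
\]
with differential operators $D_{ij}$. The first three relations give (\ref{c1}) and the equations for $q_j$. Cross-differentiation gives $\partial\circ D_{ij}=\partial_i(r_j)+r_j(L_W^i)_+$, and the adjoint of this identity, applied to $1$, is the equation for $r_j$.

The planes in $\cL$ are Segal--Wilson solutions of the $(k,1,\dots,1)$-reduced $(m+1)$-component KP hierarchy. Theorem \ref{T4} therefore shows that, up to rescaling of the times, every constrained $L_W$ comes from such a solution.

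\medskip\noindent{\bf Remark.}
In (b) one cannot require $\gamma$ to be continuous, or $\gamma H_+^{(n)}$ to lie in $Gr(H^{(n)})$. Take $W=H_+\oplus\CC a$ with $a\in H_-$ and $a\notin L^3$. This plane has defect $1$. In either case $K=\gamma P_+\gamma^\dagger-P_+$ would be compact on $L^2$ and bounded on $L^4$, hence compact on $L^3$ by interpolation. Then $1-K$ has index zero both on $L^2$ and on its dense subspace $L^3$, so its kernels on the two spaces agree. But (b) provides a vector $(a,y)\in\gamma H_+^{(n)}\cap H_-^{(n)}$, which is fixed by $K$ and is not in $L^3$.

\section{The topology of the space of constrained planes}

To use Proposition \ref{P4} we first show that admissibility does not affect the homotopy groups.

\begin{lemma}\label{L51}
The inclusions of $\cA_0$ and $\cA_1$ in $\cL$ are weak homotopy equivalences.
\end{lemma}

\begin{pf}
Choose a real symmetric $n\times n$ matrix $\Lambda$ with distinct eigenvalues $\alpha_i$, all of whose eigenvectors have non-zero first coordinate. Put $g_s=\exp(s\Lambda/\lambda)$. Let $V=\gamma H_+^{(n)}$, where $\gamma$ is a Laurent polynomial that is invertible on $S^1$. We claim that $g_sV\in\cA_1$ for every $s>0$.

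If $v\in V$ and $g_sv\in0\oplus\lambda H_-^{(m)}$, then $v\in V\cap\lambda H_-^{(n)}$ is a Laurent polynomial. The first coordinate of $g_sv$ vanishes, and the functions $\exp(s\alpha_i/\lambda)$ are linearly independent over $\CC(\lambda)$. So $v=0$. Next, $(g_sV)^\perp=\exp(-s\Lambda\lambda)V^\perp$. If $v\in V^\perp$ and $\exp(-s\Lambda\lambda)v\in0\oplus\lambda^{-1}H_+^{(m)}$, then $v\in\lambda^{-1}H_+^{(n)}$ and $\gamma^\dagger v\in H_-^{(n)}$. So $\gamma^\dagger v$ is a Laurent polynomial, $v$ is rational, and $v=0$ as before. This proves the claim.

Now take a map $(D^d,S^{d-1})\to(\cL,\cA_j)$, given by loops $\gamma_x$. Their Fourier partial sums converge in $C^\infty$, uniformly in $x$. Since $\cA_j$ is open, the linear homotopy to a high partial sum runs through invertible loops and keeps $S^{d-1}$ in $\cA_j$. Multiplication by $g_s$, $0\le s\le1$, then moves the whole disc into $\cA_j$ and keeps its boundary there.
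\end{pf}

Multiplication by $z$ preserves the defect and permutes the components of $Gr(H)$. From now on we therefore restrict all spaces to virtual dimension zero, and write $\Omega_0U(n)$ for the identity component of $\Omega U(n)$.

Cohomology means \v Cech cohomology with rational coefficients. All our spaces are metrizable, and on the manifolds $\cA_j$ and $\cL$ it agrees with singular cohomology. Equivariant cohomology is computed, in each degree, with a compact Stiefel manifold in place of $EU(m)$. A class of degree $2j$ is said to have {\it weight} $j$, and Poincar\'e series are taken with respect to weight. We put $(t)_j=\prod_{i=1}^j(1-t^i)$ and
\[
p_j=j!\,\mathrm{ch}_j(\mathrm{ind})\in H^{2j}(Gr(H)),
\]
where $\mathrm{ind}$ is the index bundle of the Fredholm family $P_+:W\to H_+$. Pull-backs of $p_j$ keep the same name. Let $c_0=1,c_1,\dots,c_m$ be the Chern classes of $BU(m)$.

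\begin{lemma}\label{L52}
The ring $A_m=H^*_{U(m)}(Y_m)$ is the polynomial ring in $c_1,\dots,c_m$, $p_1,\dots,p_{n-1}$. In it,
\begin{equation}\label{recp}
\sum_{i=0}^m(-1)^ic_ip_{j-i}=0\qquad\mbox{for all }j\ge n .
\end{equation}
\end{lemma}

\begin{pf}
The group $G_-$ is equivariantly contractible, by $g(\lambda)\mapsto g(\lambda/s)$. So Proposition \ref{P4} and Lemma \ref{L51} identify $A_m$ with the cohomology of $\mathcal B=EU(m)\times_{U(m)}\Omega_0U(n)$, where $U(m)$ acts by conjugation. By (F2), $\mathrm{ind}$ corresponds to the index bundle of the Toeplitz operators $P_+\gamma$ on $H_+^{(n)}$.

Let $\mathcal E_0$ be the sum of the trivial bundle of rank $k$ and the universal bundle of rank $m$. Clutching $\mathcal E_0$ by $\gamma$ gives a bundle $\mathcal E$ of rank $n$ on $\mathcal B\times S^2$. The Toeplitz index inverts the Bott map \cite{A}, so $\mathrm{ch}\,\mathcal E=\mathrm{ch}\,\mathcal E_0+\omega\,\mathrm{ch}(\mathrm{ind})$ for a generator $\omega$ of $H^2(S^2)$. Since $\omega^2=0$, Newton's formulas give
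\[
\sum_i(-t)^ic_i(\mathcal E)=\Big(\sum_{i=0}^m(-t)^ic_i\Big)\Big(1-\omega\sum_{j\ge1}p_jt^{j+1}\Big).
\]
The left-hand side has degree at most $n$ in $t$, which proves (\ref{recp}). On the fibre $\Omega_0U(n)$, the classes $p_1,\dots,p_{n-1}$ are up to sign the double suspensions of the Chern classes $c_2,\dots,c_n$ of $BU(n)$. These freely generate its rational cohomology \cite{B}. The Leray--Hirsch theorem completes the proof.
\end{pf}

Let $B_m\subset A_m$ be the subring generated by all the $p_j$. Put $\Delta=\det(p_{k+i+j})_{0\le i,j<m}$, which has weight $m(m+k-1)$. Appending zero columns embeds $Y_j$ in $Y_m$ for $j\le m$.

\begin{lemma}\label{L53}
For $m\ge1$, the restriction $A_m\to H^*_{U(m-1)\times U(1)}(Y_{m-1})=A_{m-1}[x]$ has kernel $\Delta A_m$. Moreover $\Delta A_m\subset B_m$.
\end{lemma}

\begin{pf}
Write $\chi(y)=\sum_i(-1)^ic_iy^{m-i}=\prod_l(y-x_l)$. By (\ref{recp}),
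\[
N(y)=\chi(y)\sum_{j\ge0}p_{k+j}y^{-j-1}
\]
is a polynomial of degree less than $m$. The ring $A_m$ is freely generated by $p_1,\dots,p_{k-1}$, by $c_1,\dots,c_m$ and by the coefficients of $N$. Partial fractions give
\begin{equation}\label{sec}
p_{k+j}=\sum_{l=1}^ma_lx_l^j,\qquad a_l=N(x_l)/\chi'(x_l).
\end{equation}
Hence $\Delta=\pm\prod_lN(x_l)$ is the resultant of $\chi$ and $N$, and it has no repeated factor. The restriction map substitutes for $(\chi,N)$ the general pair with a common factor $y-x$. So its kernel is $\Delta A_m$.

For $0\le\nu_1<\dots<\nu_m$, equation (\ref{sec}) also gives
\[
\det(p_{k+i-1+\nu_j})_{1\le i,j\le m}=\Delta\,\frac{\det(x_l^{\nu_j})}{\det(x_l^{j-1})}.
\]
The quotients are the Schur polynomials, which span $\QQ[c_1,\dots,c_m]$. Thus $\Delta\,\QQ[c_1,\dots,c_m]\subset B_m$. Since $A_m=B_m[c_1,\dots,c_m]$, the second claim follows.
\end{pf}

\begin{proposition}\label{P5}
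Let $Q_m=Y_m/U(m)$. The natural map $H^*(Q_m)\to A_m$ is an isomorphism onto $B_m$. The Poincar\'e series of $Q_m$ is
\begin{equation}\label{PS}
\sum_{j=0}^m\kappa_j,\qquad\kappa_j=\frac{t^{j(j+k-1)}}{(t)_j\,(t)_{j+k-1}} .
\end{equation}
\end{proposition}

\begin{pf}
Put $K_j=H^*(Q_j,Q_{j-1})$, with $Q_{-1}=\emptyset$. We use induction on $m$, and prove at the same time that $K_m$ lies in even degrees and has series $\kappa_m$. The case $m=0$ is Lemma \ref{L52}.

A triple is determined by $W$ and $u=e+f$. Let $Z_{m,j}\subset Y_m$ be the closed subset where $u$ has rank at most $j$, so that $Z_{m,j}/U(m)=Q_j$. The group $U(j)$ acts freely on $Y_j\setminus Z_{j,j-1}$. By the Vietoris--Begle theorem, $K_j=H^*_{U(j)}(Y_j,Z_{j,j-1})$. The map
\[
U(m)\times_{U(j)\times U(m-j)}Y_j\longrightarrow Z_{m,j}
\]
is closed, and it is bijective over the locus of rank $j$. Here $U(m-j)$ acts trivially on $Y_j$. Strong excision \cite[Theorem 6.6.5]{Sp} gives
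\[
H^*_{U(m)}(Z_{m,j},Z_{m,j-1})\cong K_j\otimes H^*(BU(m-j)).
\]
By induction, $H^*_{U(m)}(Z_{m,m-1})$ lies in even degrees and has series $\sum_{j<m}\kappa_j/(t)_{m-j}$.

Now sort the partitions with at most $m+k-1$ rows by the largest $j\ge0$ for which they contain a rectangle of $j+k-1$ rows and $j$ columns. To its right lies a partition with at most $j+k-1$ rows, and below it one that fits in an $(m-j)\times j$ box. After division by $(t)_m$, this Durfee decomposition reads
\[
\sum_{j=0}^m\frac{\kappa_j}{(t)_{m-j}}=\frac1{(t)_m(t)_{m+k-1}} .
\]
The right-hand side is the series of $A_m$, and $\kappa_m$ is that of $\Delta A_m$. So $H^*_{U(m)}(Z_{m,m-1})$ has the same series as $A_m/\Delta A_m$.

The map in Lemma \ref{L53} factors through $A_m\to H^*_{U(m)}(Z_{m,m-1})$, so the kernel of the latter lies in $\Delta A_m$. Comparing dimensions, we see that the latter map is onto, with kernel $\Delta A_m$. The exact sequence of the pair then maps $K_m$ isomorphically onto $\Delta A_m$. This proves the claim about $K_m$, and hence (\ref{PS}).

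Finally, let $\alpha\in H^*(Q_m)$. By induction, $\alpha$ is the sum of a polynomial in the $p_j$ and a class from $K_m$. By Lemma \ref{L53} its image lies in $B_m$. If this image is zero, then so is its restriction to $A_{m-1}$, and by induction $\alpha$ vanishes on $Q_{m-1}$. Then $\alpha$ comes from $K_m$, which injects into $A_m$. So $\alpha=0$.
\end{pf}

\begin{theorem}\label{T5}
Let $k\ge1$ and $m\ge0$, and consider planes of virtual dimension zero.
\begin{enumerate}
\item[(a)] The space $X^\circ_{k,m}$ is weakly homotopy equivalent to $EU(m)\times_{U(m)}\Omega_0U(k+m)$.
\item[(b)] The rational cohomology ring of $X_{k,m}$ is $\QQ[p_1,p_2,\dots]/I$, where $I$ is generated by the $(m+1)$-minors of
\[
\begin{pmatrix}p_k&p_{k+1}&p_{k+2}&\cdots\\p_{k+1}&p_{k+2}&p_{k+3}&\cdots\\\vdots&\vdots&\vdots&\end{pmatrix}.
\]
Its Poincar\'e series is (\ref{PS}).
\end{enumerate}
\end{theorem}

\begin{pf}
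By Lemma \ref{L22} we may replace both spaces by their subspaces of smooth planes.

(a) Let $Y_m^\circ$ consist of the triples with $e$ and $f$ injective. It is a principal $GL_m$-bundle over $X^\circ_{k,m}$, namely the bundle of bases $e$ of the range of $\eta_W$. Since $GL_m/U(m)$ is contractible, $EU(m)\times_{U(m)}Y_m^\circ\to X^\circ_{k,m}$ is a weak equivalence. By (F1) and Proposition \ref{P4}, $\cA_1\cong G_-\times Y^\circ_m$ equivariantly. Now apply Lemma \ref{L51}.

(b) We construct a continuous section of $Q_m\to X_{k,m}$. The self-adjoint operator $M=\eta_W+\eta_W^*$ anticommutes with $2P_W-1$. So $|M|$ commutes with $P_W$, and $M+|M|$ is positive of rank at most $m$. Write $M+|M|=uu^*$ with $u:\CC^m\to H$, which determines $u$ up to $U(m)$. The columns of $u$ are smooth and $(1-P_W)uu^*P_W=\eta_W$. Hence $(W,u)$ defines a point of $Q_m$.

To see continuity, let $D=1-d^2/d\vartheta^2$, where $\vartheta$ is the angle on $S^1$. Since $uu^*=2M\Pi$ for a projection $\Pi$ of rank at most $m$,
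\[
\|D^iu\|_{HS}^2=\operatorname{tr}(D^{2i}uu^*)\le2m\,\|D^{2i}M\|\qquad\mbox{for all }i.
\]
Along a convergent sequence of planes, the $u$ are therefore bounded, and hence precompact, in $C^\infty$. Each limit point satisfies the equation $uu^*=M+|M|$ of the limit plane. So the section is continuous.

It follows that $H^*(X_{k,m})\to H^*(Q_m)$ is injective. It is onto, since the $p_j$ generate $H^*(Q_m)$ by Proposition \ref{P5}. Hence $H^*(X_{k,m})\cong B_m$. The relations in $B_m$ are the polynomials that vanish on all sequences of the form (\ref{sec}), with $p_1,\dots,p_{k-1}$ arbitrary. For $d\ge2m$ the vectors $(\sum_la_lx_l^j)_{0\le j\le d}$ are dense in the cone over the variety of $m$-secant planes to the rational normal curve of degree $d$. The ideal of this cone is generated by the $(m+1)$-minors of the Hankel matrix \cite[\S4]{E}. This proves (b).
\end{pf}

For $m=0$, part (b) is Bott's description $\QQ[p_1,\dots,p_{k-1}]$ of the cohomology of $\Omega SU(k)$. For the AKNS hierarchy, $k=m=1$, the first relation is $p_1p_3=p_2^2$ and the Poincar\'e series is $1+t/(1-t)^2$.

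\begin{corollary}
The spaces $X_{k,m}$ for different pairs $(k,m)$ are not homotopy equivalent.
\end{corollary}

\begin{pf}
The series (\ref{PS}) has a pole of order $2m+k-1$ at $t=1$. It first differs from $\prod_{i\ge1}(1-t^i)^{-1}$ in the weight $(m+1)(m+k)$ of the lowest minor. This determines the sum and the product of the numbers $m+1\le m+k$, and hence $m$ and $k$.
\end{pf}

\end{document}
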